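\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label={\rm(\arabic*)},itemsep=1pt,topsep=5pt}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Coro}[Theo]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\T}{\mathscr{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\mathcal{D}^{\rm b}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
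\newcommand{\lra}{\longrightarrow}
\newcommand{\lraf}[1]{\stackrel{#1}{\lra}}
\newcommand{\opp}{^{\rm op}}
\newcommand{\tri}[3]{\begin{pmatrix}#1&0\\#2&#3\end{pmatrix}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Weak generation and perpendicular categories of partial tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partial tilting module over a finite dimensional algebra is tilting as soon as no non-zero bounded above complex of finite dimensional modules is orthogonal to it. We show that bounded complexes do not suffice. Over every field there is an algebra of finite global dimension with a partial tilting module of projective dimension three which is not tilting, although its perpendicular category in the bounded derived category is zero. In fact, the perpendicular category of any perfect complex over any finite dimensional algebra is that of a non-tilting partial tilting module of projective dimension at most three. The bound is sharp: presilting objects with at most three terms can be tested on the completion of the compact objects. We also obtain a non-zero approximable triangulated category with Hom-finite compact objects and zero completion, and a non-tilting vector bundle without higher self-extensions on a smooth projective variety to which no non-zero bounded coherent complex is orthogonal.
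\end{abstract}

\section{Introduction}

Tilting modules, tilting complexes and silting objects govern equivalences and $t$-structures of derived categories \cite{Miyashita,Rickard,AI}. Each of these notions makes two demands on an object $T$: its self-extensions must vanish, and it must generate the compact objects as a thick subcategory. The second demand is usually checked indirectly, by showing that no non-zero object $X$ is \emph{orthogonal} to $T$, in the sense that $\Hom(T,X[n])=0$ for all $n$. This is legitimate for every compact $T$, provided that $X$ runs through the whole compactly generated category \cite{Neeman92}.

Fewer test objects are needed when $T$ has no self-extensions. For tilting complexes, bounded above complexes of projective modules are enough, by Rickard \cite[Section 5]{Rickard}. Hu and Liu \cite[Section 4]{HL} ask which smaller testing subcategories can be used. In a compactly generated category $\T$ with a silting object and finite Hom-spaces between compact objects, they prove that a presilting object can be tested on the metric precompletion $\T_c^-$. This is a key step in their extension of the Koenig--Yang correspondences. For the derived category of a finite dimensional algebra, $\T_c^-$ consists of the bounded above complexes of finite dimensional modules, while the completion $\T_c^b$ is the bounded derived category, in which one normally works. So the main case of their question that remains is the following.

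\medskip
\noindent{\bf Question.} \emph{Is a compact presilting object silting if no non-zero object of $\T_c^b$ is orthogonal to it?}
\medskip

We know of no earlier answer, even for modules over algebras of finite global dimension, and the known failures of other criteria do not provide one. Counting indecomposable summands detects neither silting complexes \cite{Kalck} nor tilting modules \cite{CT}. But these examples come from Krah's phantom \cite{Krah}, and the phantom itself supplies bounded orthogonal objects. The recent counterexample to the generalized Nakayama conjecture \cite{OpenAI} gives an algebra $\Lambda$, of infinite global dimension, and a simple module $S$ with $\Ext^*(S,\Lambda)=0$. No non-zero perfect complex is then orthogonal to the sum of the indecomposable projective modules with top different from $S$. But $S$ is orthogonal to this sum.

In this paper we answer the question negatively, and determine the number of terms at which the test begins to fail. For a perfect complex $Z$ over a finite dimensional algebra, let $Z^\perp$ be the category of objects of the \emph{bounded} derived category of finite dimensional modules that are orthogonal to $Z$. A \emph{partial tilting module} is a module $T$ of finite projective dimension with $\Ext^n(T,T)=0$ for $n>0$; no complement is assumed to exist. Our main result says that these conditions put no restriction at all on $T^\perp$.

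\begin{Theo}\label{theo-main}
Let $k$ be a field, $A$ a finite dimensional $k$-algebra and $Z$ a perfect complex over $A$. Then there are a finite dimensional $k$-algebra $\Lambda$ and a partial tilting $\Lambda$-module $T$ with the following properties.
\begin{enumerate}
\item $T$ has projective dimension at most three and is not tilting.
\item $T^\perp$ is triangle equivalent to $Z^\perp$.
\item If $A$ has finite global dimension, then so does $\Lambda$.
\end{enumerate}
\end{Theo}

The smallest case of the construction already settles the question.

\begin{Coro}\label{coro-example}
Over every field there are an algebra $\Lambda$ of finite global dimension with eleven simple modules and a partial tilting $\Lambda$-module $T$ of projective dimension three, such that $T$ is not tilting, but
\[\bigoplus_{n}\Hom(T,M[n])\neq0\quad\text{and}\quad\bigoplus_{n}\Hom(M,T[n])\neq0\]
for every non-zero object $M$ of the bounded derived category of $\Lambda$.
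\end{Coro}

Theorem \ref{theo-main} also implies that the vanishing of $T^\perp$ is undecidable (Corollary \ref{coro-fp}). The number three cannot be lowered, as the next result shows in the full generality of \cite[Theorem 4.1]{HL}.

\begin{Theo}\label{theo-three}
Let $R$ be a commutative noetherian ring and $\T$ a compactly generated $R$-linear triangulated category with small coproducts. Suppose that $\T^c$ has a silting object $G$ such that $\Hom(G,G[n])$ is finitely generated over $R$ for all $n$. Let $M\in\add G*\add G[1]*\add G[2]$ be presilting. Then the objects of $\T_c^b$ orthogonal to $M$ form a triangulated category with a bounded $t$-structure, and this category is zero if and only if $\thick(M)=\T^c$.
\end{Theo}

We give two applications. The first concerns Neeman's approximable categories \cite{NeemanBrown}. If a compact generator is silting and has finite dimensional self-extension groups, then the completion contains the module category of its endomorphism algebra \cite[Theorem 1.1]{HL}. Once self-extensions of degree one and two are allowed, everything can be lost.

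\begin{Coro}\label{coro-completion}
Over every field $k$ there is a non-zero approximable $k$-linear triangulated category $\T$ with a compact generator $G$ such that $\Hom(G,G[n])$ is finite dimensional for all $n$ and zero for $n>2$, but $\T_c^b=0$.
\end{Coro}

Thus Hom-finiteness cannot replace the hypotheses under which $\T_c^b$ is known to determine $\T^c$ \cite{NeemanDet,CNS}. The second application shows that generation cannot be replaced by orthogonality to bounded coherent complexes in the definition of a tilting bundle.

\begin{Theo}\label{theo-bundle}
Over every field there are a smooth projective variety $X$ and a vector bundle $\mathcal E$ on $X$ such that $\Ext^n(\mathcal E,\mathcal E)=0$ for $n>0$ and no non-zero object of $\Db({\rm coh}\,X)$ is orthogonal to $\mathcal E$, but $\thick(\mathcal E)\neq\Db({\rm coh}\,X)$.
\end{Theo}

The idea behind Theorem \ref{theo-main} is to glue two complexes so that all their non-trivial self-extensions cancel. The result is an exceptional complex $E$. The gluing also forces a complex orthogonal to $E$ to satisfy an inequality between total dimensions of cohomology, of the form
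\[2u+2v+z\leq u+v,\]
where $z$ measures the failure to be orthogonal to $Z$. For a bounded complex this means $u=v=z=0$. An unbounded complex escapes, because $u$ and $v$ may be infinite. This is reminiscent of the reason why Leavitt algebras have no finite dimensional modules.

Section \ref{sect-pre} fixes notation and explains how to pass from presilting complexes to modules. Section \ref{sect-glue} contains the gluing construction, and Section \ref{sect-main} the proofs of Theorem \ref{theo-main} and Corollary \ref{coro-example}. Theorem \ref{theo-three} and Corollary \ref{coro-completion} are proved in Section \ref{sect-three}, and Theorem \ref{theo-bundle} in Section \ref{sect-bundle}.

\section{Preliminaries}\label{sect-pre}

\subsection{General convention}

We fix a field $k$ and write $\otimes=\otimes_k$ and $D=\Hom_k(-,k)$. Unless stated otherwise, algebras are finite dimensional, the zero algebra being allowed, and modules are finite dimensional right modules. Paths are composed from left to right.

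For an algebra $\Lambda$, let $\Db(\Lambda)$ be the bounded derived category and $\per\Lambda$ its full subcategory of bounded complexes of projective modules. Those concentrated in degrees $a,\dots,b$ form $\K^{[a,b]}(\Lambda)$. Brutal truncations are denoted by $\sigma^{\geq n}$ and $\sigma^{\leq n}$. We write $\Hom^\bullet$ for the Hom complex, and put
\[\Hom^*(X,Y)=\bigoplus_n\Hom(X,Y[n]),\qquad X^\vee=\Hom_\Lambda^\bullet(X,\Lambda).\]
An object $X$ is \emph{presilting} if $\Hom(X,X[n])=0$ for $n>0$, and \emph{exceptional} if $\Hom^*(X,X)=k$. A partial tilting module $T$ is \emph{tilting} if $\thick(T)=\per\Lambda$. Note that $X^\perp$ depends only on $\thick(X)$.

For $P\in\per\Lambda$, a statement holds \emph{modulo $P$} if it holds in the Verdier quotient $\per\Lambda/\thick(P)$. We shall use the standard fact that $\Hom^*(X,Y)$ is unchanged modulo $P$ whenever $\Hom^*(X,P)=0$ or $\Hom^*(P,Y)=0$.

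\subsection{Triangular matrix algebras and complexes}\label{subs-tri}

Let $N$ be a $\Lambda_2$-$\Lambda_1$-bimodule and
\[\Lambda=\tri{\Lambda_1}{N}{\Lambda_2}.\]
If $\Lambda_1$ and $\Lambda_2$ have finite global dimension, then so does $\Lambda$. We view $\per\Lambda_1$ and $\per\Lambda_2$ as full subcategories of $\per\Lambda$ by induction. For $X\in\per\Lambda_1$ and $Y\in\per\Lambda_2$ we then have
\begin{equation}\label{eq-tri}
\Hom^\bullet_\Lambda(Y,X)=0,\qquad \Hom^\bullet_\Lambda(X,Y)=\Hom^\bullet_{\Lambda_1}(X,Y\otimes_{\Lambda_2}N).
\end{equation}
If $\Lambda_2=k$, then $\Lambda$ is the \emph{one-point extension} of $\Lambda_1$ by $N$. It has one new indecomposable projective module, with radical $N$ and endomorphism algebra $k$.

We call $A$ an \emph{initial corner} of $\Lambda$ if $A=f\Lambda=f\Lambda f$ for an idempotent $f$. For instance, $\Lambda_1$ is an initial corner above. An initial corner $A$ is a factor algebra of $\Lambda$ whose projective modules are projective over $\Lambda$. Moreover, $Mf$ is a subcomplex of every complex $M$ of $\Lambda$-modules. Hence $\Db(A)$ is a full subcategory of $\Db(\Lambda)$, and
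\begin{equation}\label{eq-corner}
\Db(A)=\big((1-f)\Lambda\big)^\perp.
\end{equation}

Let $C_r$ be the path algebra of $-r\to\cdots\to-1\to0$ modulo the paths of length two. It has finite global dimension. A complex $L$ of vector spaces in degrees $-r,\dots,0$ is the same as a $C_r$-module, which we denote by $\underline L$. The indecomposable projective modules $Q_j$ satisfy $\Hom(Q_j,\underline L)=L^j$. Viewed as a complex, $Q_0$ is $k$ in degree zero, and $Q_j$ is contractible for $j<0$. The arrows define a complex
\[W=(Q_0\lra Q_{-1}\lra\cdots\lra Q_{-r})\in\K^{[0,r]}(C_r),\]
and with a suitable choice of signs there is a natural isomorphism of complexes
\begin{equation}\label{eq-W}
\Hom^\bullet_{C_r}(W,\underline L)\simeq L.
\end{equation}
Thus $\Hom^*(W,Q_j)=0$ for $j<0$, and $\Hom^*(W,W)\simeq\Hom^*(W,Q_0)=k$.

\subsection{From presilting complexes to modules}

The first lemma is a form of the silting reduction of Iyama and Yang \cite{IY} which keeps track of the number of terms.

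\begin{Lem}\label{lem-lift}
Let $P$ be a projective $\Lambda$-module, and let $X\in\K^{[-d,0]}(\Lambda)$ be presilting modulo $P$.
\begin{enumerate}
\item If $\Hom(X,P[n])=0$ for all $n>0$, then $P\oplus X$ is presilting.
\item In any case there is $X'\in\K^{[-d,0]}(\Lambda)$ such that $P\oplus X'$ is presilting and $\thick(P\oplus X')=\thick(P\oplus X)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $n>0$. Clearly $\Hom(P,X[n])=0$. A morphism $g:X\to X[n]$ vanishes modulo $P$, so it factors through a bounded complex $Y$ with terms in $\add P$. By assumption $\Hom(X,\sigma^{\leq-1}Y)=0$, so $g$ factors through $\sigma^{\geq0}Y$. For degree reasons $\Hom(\sigma^{\geq0}Y,X[n])=0$. Hence $g=0$.

(2) Put $X_d=X$. For $j=d,\dots,1$, choose a triangle
\[X_{j-1}\lra X_j\lra P_j[j]\lra X_{j-1}[1]\]
whose second morphism is a left $\add P[j]$-approximation. By descending induction, $X_{j-1}\in\K^{[-d,0]}(\Lambda)$ and $\Hom(X_{j-1},P[n])=0$ for $n\geq j$. Since $X_0\simeq X$ modulo $P$, part (1) applies to $X'=X_0$.
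\end{proof}

Chang and Tang \cite{CT} turn presilting complexes into partial tilting modules by tensoring the algebra with $C_d$. We use one-point extensions instead. This gives smaller algebras, and has a geometric analogue in Section \ref{sect-bundle}.

\begin{Lem}\label{lem-module}
Let $X\in\K^{[-d,0]}(\Lambda_0)$ be presilting. There are an algebra $\Lambda$, obtained from $\Lambda_0$ by $d$ one-point extensions, and a partial tilting $\Lambda$-module $T$ of projective dimension at most $d$, such that $T^\perp=X^\perp\subseteq\Db(\Lambda_0)$, and $T$ is tilting only if $\thick(X)=\per\Lambda_0$.
\end{Lem}
\begin{proof}
Suppose that $H^{-j}(X)=0$ for $j>i$, where $1\leq i\leq d$. This holds for $i=d$. Let $\Lambda'$ be the one-point extension of $\Lambda_0$ by $D\Lambda_0$, with new projective module $P'$. Then $\Hom^*(P',X)=0$, so $X$ is presilting modulo $P'$. Furthermore
\[\Hom(X,P'[j])=\Hom(X,D\Lambda_0[j])=DH^{-j}(X).\]
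Consider the universal morphism
\[g:X\lra Y=\bigoplus_{j=1}^i D\Hom(X,P'[j])\otimes P'[j],\]
and put $X'=\cone(g)[-1]\in\K^{[-d,0]}(\Lambda')$. As $\Hom(g,P'[j])$ is bijective for every $j\geq1$, we have $\Hom(X',P'[j])=0$ for $j\geq1$. By Lemma \ref{lem-lift}(1), $P'\oplus X'$ is presilting. As $D\Lambda_0$ is an injective cogenerator, $H^{-j}(g)$ is injective for $j\geq1$. The cohomology sequence now gives $H^{-j}(X')=0$ for $j\geq i$.

We have $\thick(P'\oplus X')=\thick(P'\oplus X)$. Therefore $(P'\oplus X')^\perp=X^\perp$ by \eqref{eq-corner}. If $P'\oplus X'$ generates $\per\Lambda'$, then applying $-\otimes_{\Lambda'}\Lambda_0$ shows that $X$ generates $\per\Lambda_0$. So we may replace $(\Lambda_0,X,i)$ by $(\Lambda',P'\oplus X',i-1)$. After $d$ steps, the complex is a projective resolution of a module $T$.
\end{proof}

\section{Exceptional complexes obtained by gluing}\label{sect-glue}

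In this section we fix two algebras $\Lambda_1$ and $\Lambda_2$ and two degreewise split exact sequences of bounded complexes of projective modules,
\[0\lra F_1\lraf{\iota}E_1\lraf{\pi}V\lra0\qquad\text{and}\qquad 0\lra U\lraf{\epsilon}E_2\lraf{\rho}F_2\lra0,\]
over $\Lambda_1$ and $\Lambda_2$ respectively. Then $F_2^\vee$ is a subcomplex of $E_2^\vee$, and we can form the complex of $\Lambda_2$-$\Lambda_1$-bimodules
\[N=(E_2^\vee\otimes E_1)\big/(F_2^\vee\otimes F_1).\]
We make two assumptions.
\begin{itemize}
\item[(H1)] The spaces $\Hom^*(E_1,V)$ and $\Hom^*(U,E_2)$ are one-dimensional, spanned by $\pi$ and $\epsilon$ respectively.
\item[(H2)] $N$ is concentrated in degrees $-r,\dots,0$.
\end{itemize}
By (H2), $\underline N$ is an ordinary $\Lambda_2$-$(\Lambda_1\otimes C_r)$-bimodule. Put
\[\Lambda_0=\tri{\Lambda_1\otimes C_r}{\underline N}{\Lambda_2},\qquad Q=\bigoplus_{j<0}\Lambda_1\otimes Q_j.\]
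Thus $Q$ is a projective $\Lambda_0$-module. For $X\in\per\Lambda_1$, put $\overline X=X\otimes W\in\per\Lambda_0$. Then $\overline X\simeq X\otimes Q_0$ modulo $Q$. By Section \ref{subs-tri}, for $X,X'\in\per\Lambda_1$,
\begin{equation}\label{eq-bar}
\Hom^*(\overline X,Q)=0,\qquad \Hom^*(\overline X,\overline{X'})\simeq\Hom^*(\overline X,X'\otimes Q_0)\simeq\Hom^*(X,X').
\end{equation}
For $Y\in\per\Lambda_2$, formulas \eqref{eq-tri} and \eqref{eq-W} give isomorphisms of complexes
\begin{equation}\label{eq-glue}
\Hom^\bullet_{\Lambda_0}(\overline X,Y)\simeq\Hom^\bullet_{\Lambda_1}(X,Y\otimes_{\Lambda_2}N)\simeq
\frac{\Hom^\bullet(E_2,Y)\otimes\Hom^\bullet(X,E_1)}{\Hom^\bullet(F_2,Y)\otimes\Hom^\bullet(X,F_1)}.
\end{equation}
With the usual signs, they are compatible with composition in both $X$ and $Y$. Let $\delta:\overline{E_1}\to E_2$ be the chain map corresponding to the class of $1\otimes1$, and put
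\[E=\cone(\delta)\in\per\Lambda_0.\]

\begin{Prop}\label{prop-exc}
The complex $E$ is exceptional.
\end{Prop}
\begin{proof}
Put $\mathsf E_i=\Hom^*(E_i,E_i)$, $\mathsf I_1=\Hom^*(E_1,F_1)$ and $\mathsf I_2=\Hom^*(F_2,E_2)$. By (H1), the map $\mathsf E_1\to\Hom^*(E_1,V)=k$ is surjective. Hence $\mathsf I_1\to\mathsf E_1$ is injective, and $\mathsf E_1=k\cdot1\oplus\mathsf I_1$. In the same way $\mathsf E_2=k\cdot1\oplus\mathsf I_2$.

Take $X=E_1$ and $Y=E_2$ in \eqref{eq-glue}. By the K\"unneth formula, the inclusion of the denominator in the numerator is injective on cohomology. Therefore
\begin{equation}\label{eq-hom}
\Hom^*(\overline{E_1},E_2)\simeq(\mathsf E_2\otimes\mathsf E_1)/(\mathsf I_2\otimes\mathsf I_1)\simeq k(1\otimes1)\oplus(1\otimes\mathsf I_1)\oplus(\mathsf I_2\otimes1).
\end{equation}
Since $\Hom^\bullet(E_2,\overline{E_1})=0$, the complex $\Hom^\bullet(E,E)$ has the subcomplex $\Hom^\bullet(\overline{E_1}[1],E_2)$, and the quotient is the sum of the endomorphism complexes of $\overline{E_1}[1]$ and $E_2$. Using \eqref{eq-bar}, we obtain an exact sequence
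\[\cdots\lra\Hom(E,E[n])\lra\mathsf E_1^n\oplus\mathsf E_2^n\lraf{\partial}\Hom(\overline{E_1},E_2[n])\lra\Hom(E,E[n+1])\lra\cdots\]
in which $\partial(\varphi,\psi)=\pm\delta\overline\varphi\pm\psi\delta$. In terms of \eqref{eq-hom}, this is $\pm1\otimes\varphi\pm\psi\otimes1$. So $\partial$ is surjective, and its kernel is one-dimensional and lies in degree zero.
\end{proof}

\begin{Prop}\label{prop-ineq}
Let $M\in E^\perp$, and write $|Y|=\dim_k\Hom^*(Y,M)$ for $Y\in\per\Lambda_0$. Then
\[|\overline{F_1}|+|F_2|\leq|\overline V|+|U|.\]
\end{Prop}
\begin{proof}
Put $h=\Hom^*(-,M)$. Since $M$ is bounded, $h$ takes finite dimensional values on $\per\Lambda_0$. Since $h(E)=0$, the map $h(\delta)$ is an isomorphism. Let $e=|\overline{E_1}|=|E_2|$.

The composite $\rho\delta\overline\iota:\overline{F_1}\to F_2$ corresponds under \eqref{eq-glue} to the class of $\rho\otimes\iota$. This element is the image of $1_{F_2}\otimes1_{F_1}$ from the denominator, so $\rho\delta\overline\iota=0$. It follows that
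\[\rk h(\overline\iota)+\rk h(\rho)\leq e.\]
On the other hand, the long exact sequences of the two given triangles yield
\[2\rk h(\overline\iota)=e+|\overline{F_1}|-|\overline V|,\qquad 2\rk h(\rho)=e+|F_2|-|U|.\]
Adding these equalities proves the claim.
\end{proof}

\section{Perpendicular categories of partial tilting modules}\label{sect-main}

We first reduce Theorem \ref{theo-main} to the case where $Z$ has three terms.

\begin{Lem}\label{lem-short}
Let $Z\in\per A$. There are an algebra $A'$ and a complex $Z'\in\K^{[-2,0]}(A')$ with $Z'^\perp\simeq Z^\perp$, such that $A'$ has finite global dimension if $A$ does.
\end{Lem}
\begin{proof}
After a shift, $Z\in\K^{[-m,0]}(A)$. It is enough to lower $m$ by one when $m\geq3$.

We may assume that $d^{-m}:Z^{-m}\to Z^{1-m}$ is injective. Indeed, form the one-point extension of $A$ by $Z^{-m}$, with new projective module $P'\supseteq Z^{-m}$. Add $P'$ to $Z^{1-m}$, using the inclusion as a new component of $d^{-m}$, and add a further copy of $P'$ in degree zero as a direct summand. By \eqref{eq-corner}, the perpendicular category does not change.

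Now $Z$ is quasi-isomorphic to the complex
\[L=(\Coker d^{-m}\lra Z^{2-m}\lra\cdots\lra Z^0),\]
whose terms have projective dimension at most one. Put $B=C_{m-1}\opp$, so that $\underline L$ is a $B$-$A$-bimodule, and let
\[A'=\tri{A}{\underline L}{B},\qquad f=\tri{1}{0}{0}.\]
The exact sequence of $B$-$A'$-bimodules
\[0\lra\underline L\lra(1-f)A'\lra B\lra0\]
shows that $B$ has projective dimension at most two over $A'$. Apply $W^\vee\otimes_B-$ to this sequence. By \eqref{eq-W} the first term becomes $L\simeq Z$, and the third lies in $\thick(B)$. The second is a complex $Z''\in\K^{[1-m,0]}(A')$. Hence $Z'=B\oplus Z''$ is isomorphic to an object of $\K^{[1-m,0]}(A')$, and $Z'^\perp=(B\oplus Z)^\perp$ in $\Db(A')$.

Finally, the functor $\Db(A')\to\Db(A)$, $M\mapsto Mf$, has the fully faithful right adjoint $\RHom_A(A'f,-)$, because $A'f=A\oplus\underline L$ is perfect over $A$. This adjoint takes values in $B^\perp$. The cohomology of the cone of the unit consists of $B$-modules, so the cone lies in $\thick(B)$, as $B$ has finite global dimension. Thus $M\mapsto Mf$ restricts to an equivalence $B^\perp\to\Db(A)$. It identifies $(B\oplus Z)^\perp$ with $Z^\perp$.
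\end{proof}

From now on, let $Z\in\K^{[-2,0]}(A)$. Let $\Gamma$ be the algebra with two vertices $v,w$, arrows $a:v\to w$ and $b_1,b_2:w\to v$, and relations $ab_1=ab_2=0$. Its indecomposable projective modules $P_v$ and $P_w$ have bases $\{e_v,a\}$ and $\{e_w,b_1,b_2,b_1a,b_2a\}$. The radical of $P_w$ is $P_v^2$, and the radical of $P_v$ is the simple module $S_w$. So $\Gamma$ has global dimension two, and the simple module $S_v$ has the projective resolution
\[R=(P_v^2\lra P_w\lra P_v)\in\K^{[-2,0]}(\Gamma).\]
We apply Section \ref{sect-glue} to the following data:
\[\begin{array}{llll}
\Lambda_1=\Gamma\opp\times A,\quad& E_1=R^\vee[2]\oplus Z,\quad& V=P_v^\vee[2],\quad& F_1=\big(P_w^\vee\to(P_v^\vee)^2\big)\oplus Z,\\[3pt]
\Lambda_2=\Gamma,& E_2=R,& U=P_v,& F_2=(P_v^2\to P_w).
\end{array}\]
Here the first summand of $F_1$ lies in degrees $-1,0$, and $F_2$ lies in degrees $-2,-1$. The two exact sequences are given by brutal truncation of $R^\vee[2]$ and of $R$.

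We have $\Hom^*(P_v,R)=k$ and $\Hom^*(P_w,R)=0$, and there are no morphisms between the two blocks of $\Lambda_1$. Together with duality this proves (H1), and also
\begin{equation}\label{eq-orth}
\Hom^*(E_1,P_w^\vee)=0=\Hom^*(P_w,E_2).
\end{equation}
As a graded bimodule, $N$ is the sum of $U^\vee\otimes E_1$, which lies in degrees $-2,-1,0$, and $F_2^\vee\otimes V$, which lies in degrees $-1,0$. So (H2) holds with $r=2$. We obtain an algebra $\Lambda_0$ and an exceptional complex $E$.

The regular $\Lambda_0$-module decomposes as $\Lambda_0=P^-\oplus P^+\oplus P_1\oplus P_2\oplus(A\otimes Q_0)$, where
\[P^-=Q\oplus(P_w^\vee\otimes Q_0),\qquad P^+=P_w,\qquad P_1=P_v^\vee\otimes Q_0,\qquad P_2=P_v.\]
Put $P=P^-\oplus P^+$. The last summand $A\otimes Q_0\simeq A$ is an initial corner of $\Lambda_0$, and we identify $Z$ with $Z\otimes Q_0$.

\begin{Prop}\label{prop-main}
With this notation, the following hold.
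\begin{enumerate}
\item $E$ is exceptional modulo $P$, and is isomorphic modulo $P$ to an object of $\K^{[-3,0]}(\Lambda_0)$.
\item $\thick(P\oplus E)\neq\per\Lambda_0$.
\item $(P\oplus E)^\perp$ is the subcategory $Z^\perp$ of $\Db(A)\subseteq\Db(\Lambda_0)$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) By \eqref{eq-tri}, \eqref{eq-bar} and \eqref{eq-orth},
\[\Hom^*(E,P^-)=0,\qquad\Hom^*(P^+,P^-)=0,\qquad\Hom^*(P^+,E)=0.\]
Hence, modulo $P^-$, the complex $E$ is still exceptional and $\Hom^*(P^+,E)$ is still zero. Passing to the further quotient by $P^+$, we see that $E$ is exceptional modulo $P$. The complex $E$ is concentrated in degrees $\geq-3$, and its terms of positive degree lie in $\add Q$. So $E\simeq\sigma^{\leq0}E$ modulo $P$.

(2) Otherwise $\per\Lambda_0/\thick(P)$ would be generated by an exceptional object. All its objects would then be sums of shifts of that object, and its Grothendieck group would be cyclic. But this group is free on the indecomposable projective modules outside $\add P$, which include $P_1$ and $P_2$.

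(3) Let $M\in(P\oplus E)^\perp$, and use the notation of Proposition \ref{prop-ineq}. The number $|Y|$ depends only on $Y$ modulo $P$. Modulo $P$ we have
\[\overline V\simeq P_1[2],\qquad\overline{F_1}\simeq P_1^2\oplus Z,\qquad U=P_2,\qquad F_2\simeq P_2^2[2].\]
Thus Proposition \ref{prop-ineq} reads
\[2|P_1|+|Z|+2|P_2|\leq|P_1|+|P_2|.\]
All these numbers are finite, so $|P_1|=|P_2|=|Z|=0$. By \eqref{eq-corner}, $M$ lies in $\Db(A)$, and it is orthogonal to $Z$. Conversely, every object of $\Db(A)$ is orthogonal to $P\oplus P_1\oplus P_2$, and $E\simeq Z[1]$ modulo this module. So $Z^\perp\subseteq(P\oplus E)^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}]
By Lemma \ref{lem-short} we may assume that $Z\in\K^{[-2,0]}(A)$. By Proposition \ref{prop-main}(1) and Lemma \ref{lem-lift}(2), there is a presilting complex $X\in\K^{[-3,0]}(\Lambda_0)$ with $\thick(X)=\thick(P\oplus E)$. Apply Lemma \ref{lem-module} to $X$ to obtain $\Lambda$ and $T$. Properties (1) and (2) follow from Proposition \ref{prop-main}(2) and (3). The algebra $\Lambda$ is block triangular with diagonal blocks among $A$, $\Gamma\opp$, $\Gamma$ and $k$, which gives (3).
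\end{proof}

\begin{proof}[Proof of Corollary \ref{coro-example}]
Take $A=0$ and $Z=0$, so that $T^\perp=0$. The algebra $\Gamma\opp\otimes C_2$ has six simple modules, $\Gamma$ has two, and Lemma \ref{lem-module} adds three. As $\Lambda$ has finite global dimension, the derived Nakayama functor $\nu$ is an autoequivalence of $\Db(\Lambda)$, and $\Hom^*(M,T)\simeq D\Hom^*(T,\nu M)$. So this space is also non-zero for $M\neq0$. The projective dimension of $T$ is exactly three by Theorem \ref{theo-three}, whose proof is independent of this section.
\end{proof}

We end the section by combining Theorem \ref{theo-main} with the construction of Neeman, Ranicki and Schofield \cite{NRS}.

\begin{Coro}\label{coro-fp}
For every finitely presented $k$-algebra $S$, not necessarily finite dimensional, there is a partial tilting module $T$ of projective dimension at most three, over an algebra of finite global dimension, such that $T^\perp$ has a bounded $t$-structure whose heart is the category of finite dimensional $S$-modules. For $k=\mathbb Q$, no algorithm decides whether such a partial tilting module satisfies $T^\perp=0$.
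\end{Coro}
\begin{proof}
Let $S$ have generators $x_1,\dots,x_n$ and relations of degree at most $l$, where $l\geq2$. Take the quiver with vertices $0,\dots,l$ and arrows $t,x_1,\dots,x_n$ from each vertex to the next. Let $A$ be its path algebra modulo the relations $tx_i=x_it$ and the relations of $S$, homogenized to degree $l$ by means of $t$. Let $Z$ be the sum of the two-term complexes given by the arrows $t$. Then $Z^\perp$ consists of the complexes on whose cohomology all arrows $t$ act invertibly. The standard $t$-structure restricts to it, with the required heart. Now apply Theorem \ref{theo-main}.

Given a finitely presented group $H$ with generators $g_1,\dots,g_n$, let $S$ be obtained from $\mathbb QH$ by adjoining $y_1,\dots,y_n$ subject to $\sum_iy_i(g_i-1)=1$. A non-zero finite dimensional $S$-module is a non-trivial representation of $H$, so by Malcev's theorem $H$ has a non-trivial finite quotient. Conversely, such a quotient provides a non-trivial finite dimensional simple $\mathbb QH$-module $M$. The map $M^n\to M$, $(m_i)\mapsto\sum_im_i(g_i-1)$, is surjective, and any linear section defines an action of the $y_i$. Hence $T^\perp\neq0$ if and only if $H$ has a non-trivial finite quotient. This property of $H$ is undecidable by Bridson and Wilton \cite{BW}, whereas $\Lambda$ and $T$ are obtained from the presentation of $H$ by finitely many steps of linear algebra over $\mathbb Q$.
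\end{proof}

\section{Weak generation and completions}\label{sect-three}

Let $\T$ be a triangulated category with small coproducts and a compact generator $G$, and let $(\T^{\leq0},\T^{\geq0})$ be the $t$-structure generated by $G$. Recall that
\[\T_c^-=\bigcap_n\big(\T^c*\T^{\leq n}\big),\qquad\T_c^b=\T_c^-\cap\bigcup_n\T^{\geq n}.\]
Under the hypotheses of Theorem \ref{theo-three}, Hu and Liu prove the following.
\begin{itemize}
\item[(a)] The $t$-structure restricts to $\T_c^-$, and the heart $\mathcal H$ of the restriction is the category of finitely generated $\End(G)$-modules \cite[Theorem 1.1 and Lemma 4.2]{HL}.
\item[(b)] A compact presilting object to which no non-zero object of $\T_c^-$ is orthogonal generates $\T^c$ as a thick subcategory \cite[Theorem 4.1]{HL}.
\end{itemize}
To pass from $\T_c^-$ to $\T_c^b$, we tilt the $t$-structure so that $\Hom^*(M,-)$ has amplitude one. This device goes back to Bridgeland's perverse coherent sheaves \cite{Bridgeland}. Kuznetsov, Liu and Perry \cite{KLP} use perverse $t$-structures in a similar way to induce $t$-structures on semiorthogonal components.

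\begin{proof}[Proof of Theorem \ref{theo-three}]
We work in $\T_c^-$. The assumption on $M$ gives $M\in\T^{\leq0}$ and
\[\Hom(M,X[n])=0\quad\text{if }X\in\T^{\leq0}\text{ and }n\geq3,\text{ or if }X\in\T^{\geq0}\text{ and }n<0.\]
Therefore $\mathcal X=\{X\in\mathcal H\mid\Hom(M,X[2])=0\}$ is closed under quotients and extensions. Since $\mathcal H$ is noetherian, $\mathcal X$ is the torsion class of a torsion pair $(\mathcal X,\mathcal Y)$. The exact sequence
\[0=\Hom(M,M[2])\lra\Hom(M,H^0(M)[2])\lra\Hom(M,(\tau^{\leq-1}M)[3])=0\]
shows that $H^0(M)\in\mathcal X$. By \cite{HRS}, there is a $t$-structure on $\T_c^-$ with
\[\mathcal U^{\leq0}=\{X\in\T_c^-\cap\T^{\leq0}\mid H^0(X)\in\mathcal X\},\qquad\mathcal U^{\geq1}=\{X\in\T_c^-\cap\T^{\geq0}\mid H^0(X)\in\mathcal Y\}.\]
For $X'\in\mathcal U^{\leq0}$ we have $\Hom(M,X'[n])=0$ when $n\geq2$. For $X''\in\mathcal U^{\geq1}$ we have $\Hom(M,X''[n])=0$ when $n\leq0$, because $\Hom(M,X'')=\Hom(H^0(M),H^0(X''))=0$.

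Let $X\in\T_c^-$ be orthogonal to $M$, and take its truncation triangle $X'\to X\to X''\to X'[1]$ with $X'\in\mathcal U^{\leq0}$ and $X''\in\mathcal U^{\geq1}$. Then
\[\Hom(M,X''[n])\simeq\Hom(M,X'[n+1])\quad\text{for all }n.\]
The left side vanishes for $n\leq0$, and the right side for $n\geq1$. So $X'$ and $X''$ are orthogonal to $M$. Thus the new $t$-structure restricts to the objects orthogonal to $M$, and it is bounded on those that lie in $\T_c^b$.

If $\thick(M)=\T^c$, then only zero is orthogonal to $M$. Otherwise (b) provides a non-zero $X\in\T_c^-$ orthogonal to $M$. As $G$ generates $\T$, we have $X\notin\T^{\leq n}$ for some $n$. The truncation of $X$ in $\mathcal U^{\geq n+1}$ is then a non-zero object of $\T_c^b$ orthogonal to $M$.
\end{proof}

Recall from \cite{NeemanBrown} that $\T$ is \emph{approximable} if there are a compact generator $G$, a $t$-structure and an integer $s>0$ with the following properties. First, $G[s]\in\T^{\leq0}$ and $\Hom(G[-s],\T^{\leq0})=0$. Second, each $X\in\T^{\leq0}$ fits into a triangle $X'\to X\to X''\to X'[1]$ in which $X''\in\T^{\leq-1}$, and $X'$ is a summand of an extension of at most $s$ coproducts of objects $G[n]$ with $|n|\leq s$.

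\begin{proof}[Proof of Corollary \ref{coro-completion}]
Take $\Lambda$ and $T$ from Corollary \ref{coro-example}. Let $\D$ be the unbounded derived category of all $\Lambda$-modules, with its standard $t$-structure, and let $\T\subseteq\D$ consist of the objects orthogonal to $T$. The inclusion preserves coproducts and has a left adjoint $L$. The object $G=L\Lambda$ is a compact generator of $\T$, and $\Hom(G,X[n])=H^n(X)$ for $X\in\T$. It is non-zero because $\Lambda\notin\thick(T)$, by \cite{Neeman92}. Since $T$ has no self-extensions, there is a triangle
\[\RHom_\Lambda(T,\Lambda)\otimes^{\mathbf L}_{\End(T)}T\lra\Lambda\lra G\lra\big(\RHom_\Lambda(T,\Lambda)\otimes^{\mathbf L}_{\End(T)}T\big)[1].\]
The cohomology of $\RHom_\Lambda(T,\Lambda)$ is finite dimensional and lies in degrees $0,\dots,3$. Hence $\Hom(G,G[n])=H^n(G)$ is finite dimensional for all $n$ and zero for $n>2$.

For the $t$-structure generated by $G$, we now have
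\[L(\D^{\leq0})\subseteq\T^{\leq0}\subseteq\D^{\leq2},\qquad\T^{\geq0}=\T\cap\D^{\geq0}.\]
An object $X\in\T^{\leq0}$ thus has a projective resolution $Y$ in degrees $\leq2$. Applying $L$ to the triangle $\sigma^{\geq0}Y\to Y\to\sigma^{\leq-1}Y\to(\sigma^{\geq0}Y)[1]$ shows that $\T$ is approximable, with $s=3$.

Compact objects of $\T$ lie in $\thick(G)$, so they are bounded above in $\D$ and have finite dimensional cohomology in each degree. As $\T^{\leq n}\subseteq\D^{\leq n+2}$, the same holds for all objects of $\T_c^-$. An object of $\T_c^b$ is moreover bounded below in $\D$. It therefore lies in $T^\perp=0$.
\end{proof}

\section{Vector bundles}\label{sect-bundle}

A \emph{tower} is a variety obtained from ${\rm Spec}\,k$ by repeatedly forming projective bundles. We write $\Db(X)=\Db({\rm coh}\,X)$, and $M^\vee$ for the derived dual of $M\in\Db(X)$. For the projective bundle $q:\PP(\mathcal V)\to Y$ with $q_*\OO(1)=\mathcal V$, the categories $q^*\Db(Y)\otimes\OO(j)$ with $0\leq j<\rk\mathcal V$ form a semiorthogonal decomposition \cite{Orlov92}. Consequently every tower has a full exceptional collection of line bundles. It also has a tilting bundle: if $G$ is one on $Y$, then $\bigoplus_{0\leq j<\rk\mathcal V}q^*G\otimes\OO(j)$ is one on $\PP(\mathcal V)$, once $\mathcal V$ has been twisted by a high power of an ample line bundle.

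We call $M\in\Db(X)$ a \emph{false generator} if $M$ is presilting, no non-zero object of $\Db(X)$ is orthogonal to $M$, and $\thick(M)\neq\Db(X)$. The following is the geometric analogue of Lemma \ref{lem-module}.

\begin{Lem}\label{lem-bundle}
Let $X$ be a tower, and let $M\in\Db(X)$ be such that $M^\vee$ has no cohomology in positive degrees. For some $n\geq1$ there is a vector bundle $\mathcal V$ of rank at least two on $X\times(\PP^1)^n$ whose derived direct image on $X$ is $M$. If $M$ is a false generator, then $\mathcal V$ can be chosen to be a false generator.
\end{Lem}
\begin{proof}
Choose $i\geq1$ with $\mathcal H^j(M)=0$ for $j>i$. Twisting a tilting bundle by a sufficiently negative line bundle, we find a tilting bundle $G$ on $X$ such that every sheaf $G^\vee\otimes\mathcal H^j(M)$ is globally generated and has no higher cohomology. Let $p:X\times\PP^1\to X$ be the projection and $G'=G\boxtimes\OO(-1)$. Then
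\[\Hom(G',p^*M[j])=\Hom(G,\mathcal H^j(M))\otimes H^0(\PP^1,\OO(1)).\]
This space is zero for $j>i$, and for $j=i$ its elements generate the sheaf $\mathcal H^i(p^*M)$.

Put $M_i=p^*M$. For $j=i,\dots,1$, let $M_{j-1}$ be the cone of a right $\add G'[-j]$-approximation of $M_j$. By descending induction, $\Hom(G',M_{j-1}[l])=0$ for $l\geq j$. The first step kills $\mathcal H^i$, and the later ones do not affect cohomology in degrees $\geq i$. We have
\[M_0\in p^*M*\add G'[1-i]*\cdots*\add G'.\]
Put $M'=G'\oplus M_0$. Then $\mathcal H^j(M')=0$ for $j\geq i$, the dual of $M'$ has no cohomology in positive degrees, and $Rp_*M'\simeq M$ since $Rp_*G'=0$.

Suppose that $M$ is a false generator. As $\Hom^*(p^*M,G')=0$, the description of $M_0$ gives $\Hom(M_0,G'[l])=0$ and $\Hom(p^*M,M_0[l])=\Hom(M,M[l])=0$ for $l>0$. Together with $\Hom(G',M_0[l])=0$ for $l>0$, this shows that $M'$ is presilting. We have $\thick(M')=\thick(G'\oplus p^*M)$, and applying $Rp_*$ shows that this is a proper subcategory. An object orthogonal to $G'$ has the form $F\boxtimes\OO(-2)$. It is orthogonal to $p^*M$ only if $F$ is orthogonal to $M$, that is, only if $F=0$. So $M'$ is a false generator.

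After $i$ such steps we reach a complex which, like its dual, has no cohomology in positive degrees. Its derived fibres lie in degree zero, so it is a vector bundle. Adding copies of the last $G'$ makes its rank at least two.
\end{proof}

The next proposition is Orlov's realization theorem for exceptional collections \cite[Section 5]{Orlov16}. We need to know that the collection extends to a full one, so we go through his argument.

\begin{Prop}\label{prop-orlov}
Let $\Lambda$ be an algebra such that $\per\Lambda$ has a full exceptional collection $(E_1,\dots,E_n)$. Then there are a tower $X$ and a full exceptional collection of line bundles on $X$, some of whose members generate a subcategory equivalent to $\per\Lambda$.
\end{Prop}
\begin{proof}
We realize $\thick(E_1,\dots,E_l)$ in this way, together with its dg enhancement, by induction on $l$. For $l=1$ take a point. Suppose that it is realized as $\mathcal A\subseteq\Db(X)$. This subcategory is admissible in $\per\Lambda$, so the restriction of $\RHom(-,E_{l+1})$ to it is represented by an object $M\in\mathcal A$. After shifting $E_{l+1}$, Lemma \ref{lem-bundle} gives a vector bundle $\mathcal V$ on a product $Y$ of $X$ with projective lines, with derived direct image $M$. Let $X'=\PP(\mathcal V)$, with projection $g:X'\to X$. The functor $g^*$ is fully faithful, $\OO(1)$ is exceptional, and for $F\in\mathcal A$,
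\[\RHom(\OO(1),g^*F)=0,\qquad\RHom(g^*F,\OO(1))\simeq\RHom(F,M).\]
Hence both $\thick(g^*\mathcal A,\OO(1))$ and $\thick(E_1,\dots,E_{l+1})$ are the dg gluing of $\mathcal A$ and $\Db(k)$ along the module represented by $M$, and they are equivalent.

The pull-back of the given collection on $X$ extends to a full exceptional collection of line bundles on $Y$. Use this collection in the component $j=0$ of the semiorthogonal decomposition of $\Db(X')$, and a twist of it containing $\OO_Y$ in the other components. The resulting full collection on $X'$ contains $\OO(1)$ and the pull-backs of the generators of $\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-bundle}]
Take $\Lambda$ and $T$ from Corollary \ref{coro-example}. The pair $(S_w,P_v)$ is a full exceptional collection in $\per\Gamma$, and duality gives one in $\per\Gamma\opp$. Since $\Lambda$ is block triangular with diagonal blocks $\Gamma\opp$, $\Gamma$ and $k$, the category $\per\Lambda=\Db(\Lambda)$ has a full exceptional collection. Realize it as $\mathcal A\subseteq\Db(X)$ by Proposition \ref{prop-orlov}. Mutating the remaining line bundles to the right, we obtain a semiorthogonal decomposition
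\[\Db(X)=\langle\mathcal A,L_1,\dots,L_s\rangle\]
in which the $L_j$ are exceptional objects.

For $0\ll n_1\ll\cdots\ll n_s$, the object $M=T\oplus\bigoplus_jL_j[n_j]$ is presilting. An object orthogonal to $M$ lies in $\mathcal A$ and is orthogonal to $T$, so it is zero. The projection onto $\mathcal A$ maps $\thick(M)$ into $\thick(T)\neq\mathcal A$. Thus $M$ is a false generator. After a shift, Lemma \ref{lem-bundle} turns it into a false generator which is a vector bundle on a tower.
\end{proof}

\end{document}
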